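\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{top}}

\title{Simple Proofs for Combinatorial Assortment Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial assortment problem, a seller decides which fixed-price items to display, and a buyer purchases her favorite bundle among them. Immorlica, Lucier, Mao, Syrgkanis and Tzamos gave an exponential lower bound on the number of demand queries needed to approximate the optimal revenue within $o(n^{1/2-\varepsilon})$, for an XOS valuation on $n$ items. We give a short, elementary proof of a stronger statement: any factor below $\lfloor n/2\rfloor/2$ requires $\Omega(2^{n/2})$ queries. This factor is optimal up to a constant. The proof groups the items into pairs and hides a single bundle, containing one item from each pair. It needs no random set system and no communication complexity. We also give shorter proofs of two principal algorithmic results of the same paper: the $4$-approximation for well-priced items, and the exact algorithm for additive $k$-demand valuations.
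\end{abstract}

\section{Introduction}

Suppose that you run a shop whose prices are set by your suppliers, so that your only decision is what to put on display. Showing more is not always better. A customer who would have filled a basket may notice two items that suit her perfectly, and leave with just those. You may ask her, as often as you like, what she would buy at hypothetical prices. How many questions does it take to find a profitable display?

This is the \emph{combinatorial assortment problem} of Immorlica, Lucier, Mao, Syrgkanis and Tzamos~\cite{ILMST}. Their leading result says that, for XOS valuations, every $o(n^{1/2-\varepsilon})$-approximation requires $\Omega(\exp(n^{2\varepsilon}/24)/n)$ demand queries~\cite[Theorem 3.1]{ILMST}.\footnote{Numbering, and all comments on proofs, refer to the arXiv version of~\cite{ILMST}. We have not examined the proofs in the conference and journal versions.} Our main goal is to prove this theorem simply. It turns out that the customer who leaves with two items already accounts for the difficulty.

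\subsection{Our Results and Techniques}

\paragraph{Negative Results}
We show that any approximation factor below $\lfloor n/2\rfloor/2$ requires $\Omega(2^{n/2})$ queries, even for randomized algorithms that may err (Theorem~\ref{thm:hard}). This improves both the factor and the query bound of~\cite{ILMST}.

The earlier argument draws a large random family of nearly disjoint sets and cuts each set into blocks. It then builds a valuation with exponentially many clauses, simulates demand queries by a two-party protocol, and invokes the communication lower bound for equality. Our argument uses none of these steps. The hard valuation has one clause for each of $n/2$ disjoint pairs, and one more clause that raises the value of a single hidden bundle. Only that bundle is a good assortment. A demand query can notice it only by pricing exactly its items below $1/2$, so each query amounts to one guess.

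\paragraph{Algorithmic Results}
Two other results are prominent in~\cite{ILMST}, and we reprove both. The first is that displaying everything is a $4$-approximation when items are well-priced (Theorem~\ref{thm:four}). We replace the convex approximation of the revenue curve by one pointwise inequality for the density. The second, which the conference abstract presents as the main result, is an exact algorithm for additive $k$-demand valuations (Theorem~\ref{thm:dp}). We give a version of the dynamic program with a single update rule, and derive its correctness from one monotonicity property. It needs no general-position assumption.

\paragraph{Extension: Communication}
The lower bound of~\cite{ILMST} is also stated for a valuation whose clauses are split between two players. We recover this version too, again with a linear factor (Theorem~\ref{thm:cc}). It is the only place where we use an outside theorem. The four proofs are independent of one another.

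\subsection{Related Work}

Hiding a bundle in a valuation is a standard route to query lower bounds. Mirrokni et al.~\cite{MSV} add a hidden clause to an XOS valuation to defeat value queries. Nisan and Segal~\cite{NS} prove a lower bound specific to demand queries. Closest to our method, Badanidiyuru et al.~\cite{BDO} plant a bundle and bound the number of candidates that one demand query can check. Dobzinski~\cite[Claim B.13]{Dobzinski} presents a case where this number is one, as it is for us. Related arguments appear in Babaioff et al.~\cite{BDK} and in Collina and Weinberg~\cite{CW}. Our contribution is the paired instance, in which a change small enough for this method moves the optimal revenue by a linear factor.

Our other proofs build on ideas of~\cite{ILMST}. For well-priced items, these are that the full display maximizes every buyer's utility, and that a midpoint estimate gives the constant $4$. We combine them with a rescaled form of the usual envelope formula~\cite{Myerson}. Sweeping over types while remembering $2k-1$ items is also their idea. So is letting one player's clauses dominate the other's in the communication bound.

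\section{The Combinatorial Assortment Optimization Problem}

Let $N$ be a set of $n$ items with prices $p_i\ge0$, and write $p(S)=\sum_{i\in S}p_i$. A buyer has a monotone valuation $v$ with $v(\emptyset)=0$, and a type $w\ge0$ drawn from a distribution $F$. When shown an \emph{assortment} $A\subseteq N$, she buys a bundle $S\subseteq A$ maximizing $w\,v(S)-p(S)$. She breaks ties toward the higher payment, although Theorems~\ref{thm:hard} and~\ref{thm:four} hold under any rule. Her expected payment is $\Rev(A)$, and $\OPT=\max_A\Rev(A)$. The instance is \emph{noiseless} if $w=1$ always.

An \emph{$\alpha$-approximation} may mean an assortment with revenue at least $\OPT/\alpha$, or a number in $[\OPT/\alpha,\OPT]$. Our lower bounds cover both.

\paragraph{Valuation classes.}
A valuation is \emph{XOS} if it is the maximum of nonnegative additive functions, called \emph{clauses}. It is \emph{additive $k$-demand} if there are item values $v_i\ge0$ such that $v(S)$ is the largest total value of at most $k$ items of $S$.

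\paragraph{Queries.}
A \emph{value query} names a bundle $S$ and receives $v(S)$. A \emph{demand query} names prices $q\in\mathbb{R}^N$ and receives a maximizer of $v(S)-q(S)$. As is standard~\cite{NS,BDO}, the oracle's tie-breaking rule does not depend on $v$. To cover all such rules at once, we let the oracle return every maximizer together with its value.

\section{Hardness of Combinatorial Assortment}\label{sec:hard}

We now state the main theorem. Its proof is in Appendix~\ref{app:hard}.

\begin{theorem}\label{thm:hard}
Let $n\ge8$, $m=\lfloor n/2\rfloor$ and $\alpha<m/2$. Suppose that an algorithm returns an $\alpha$-approximation with probability at least $2/3$ on every noiseless XOS instance with $n$ items. Then on some such instance it makes at least $2^m/3-1$ demand and value queries in expectation.
\end{theorem}

This contains Theorem 3.1 of~\cite{ILMST}, including its restatement there for all factors below $n^{1/2-\varepsilon}/2$. Indeed, for $0<\varepsilon<1/2$ we have $n^{1/2-\varepsilon}\le m$ and $\exp(n^{2\varepsilon}/24)\le e^{n/24}=O(2^m)$. For $\varepsilon\ge1/2$ that statement is vacuous.

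The idea is to make a nonempty bundle worth $2$ if it contains one of $m$ fixed disjoint pairs, and $1$ otherwise. Such a buyer never takes more than two items. We then slightly raise the value of one bundle $T$ that has a single item from each pair. Removing an item from $T$ loses little value, while adding an item completes a pair and gains a lot. So $T$ is demanded only when its items are cheap and all other items are expensive.

\begin{remark}
The factor is optimal up to a constant. If the buyer purchases $S$ and $i\in S$, then subadditivity gives $v(\{i\})\ge v(S)-v(S\setminus\{i\})\ge p_i$, so $i$ also sells when displayed alone. Hence the most expensive item that sells alone is an $n$-approximation, and $n$ value queries find it.
\end{remark}

\begin{remark}
Avoiding the set system also repairs a quantitative slip. Lemma B.1 of~\cite{ILMST} asserts that there are $\exp(n^{2\varepsilon}/24)$ sets of size $\sqrt n$ whose pairwise intersections have size at most $n^\varepsilon$. For $\varepsilon<1/2$ and large $n$, such a family has at most $n^{n^\varepsilon+1}$ members, since no two share a subset of size $\lfloor n^\varepsilon\rfloor+1$. That construction therefore gives a smaller exponent than stated. Theorem~\ref{thm:hard} shows that the stated lower bound is nevertheless true.
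\end{remark}

\section{Structural and Algorithmic Results}

\paragraph{Well-priced items.}
Let $R(w)=w(1-F(w))$ be the revenue curve of the type distribution.

\begin{definition}
An instance is \emph{well-priced} if $F$ has a density $f$ and, for some $r>0$, both $f$ and $R$ are non-increasing on $(r,\infty)$ and $p(S)\ge r\,v(S)$ for every $S\subseteq N$.
\end{definition}

This is the more general of the two conditions in~\cite{ILMST}. It includes their main case, where $F$ is regular, $r$ is its Myerson reserve, and $f$ is non-increasing after $r$.

\begin{theorem}[{\cite[Theorems 1.1 and 4.4]{ILMST}}]\label{thm:four}
In a well-priced instance, $\OPT\le4\,\Rev(N)$.
\end{theorem}

We write revenue as the integral of $w^2f(w)$ against the growth of the buyer's utility per unit of type. If this weight were non-increasing, displaying everything would be optimal. The assumptions imply that it never rises by more than a factor of $4$. See Appendix~\ref{app:four}.

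\paragraph{Additive $k$-demand buyers.}
As in~\cite{ILMST}, arithmetic operations and evaluations of the distribution function, here $\Pr[w<x]$, take unit time.

\begin{theorem}[{\cite[Theorem 4.6]{ILMST}}]\label{thm:dp}
For fixed $k$ and an additive $k$-demand valuation, an optimal assortment can be found in time $O(n^{2k}+n^2\log n)$.
\end{theorem}

The algorithm maintains a set of $2k-1$ items as the type increases. When its worst member is overtaken by an outside item, the two may be exchanged. Any such history describes an actual assortment, because each type likes the set held at her own position at least as much as any earlier or later one. See Appendix~\ref{app:dp}.

\section{Extensions}

\paragraph{Splitting the valuation between two players.}
Suppose that Alice and Bob each hold some of the clauses of a noiseless XOS instance, and that both know the prices. A lower bound on their communication applies to every kind of query that they can answer with few bits, as in~\cite[Remark B.1]{ILMST}.

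\begin{theorem}\label{thm:cc}
For $\alpha<n/2$, any protocol that returns an $\alpha$-approximation with probability at least $2/3$ exchanges $\Omega(2^{n/2}/\sqrt n)$ bits.
\end{theorem}

We make about half of the items free, and use their subsets only to label clauses. Any clause of Alice whose label Bob does not hold lets the seller sell all of the remaining items. See Appendix~\ref{app:cc}.

\appendix

\section{Missing Proof of Section~\ref{sec:hard} (Thm~\ref{thm:hard})}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $n=2m$, since padding an instance with a worthless item changes no revenue and gives queries no new information. Split the items into pairs $P_1,\dots,P_m$, and price every item at $1/m^2$. A \emph{transversal} is a set with exactly one item from each pair; there are $2^m$ of them. Let $\delta=1/(m-1)\le1/3$. For a transversal $T$, consider the XOS valuations
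\[
v_0(S)=\max_j|S\cap P_j|,\qquad\qquad v_T(S)=\max\{v_0(S),\ \delta\,|S\cap T|\}.
\]
They differ only at $T$, where $v_0(T)=1$ and $v_T(T)=1+\delta$. Indeed, a proper superset of $T$ contains a pair and is already worth $2$. A nonempty set $S$ that misses an item of $T$ has $\delta|S\cap T|\le1\le v_0(S)$.

\medskip\noindent\emph{Only $T$ sells more than two items.}
Every bundle has a subset of at most two items with the same $v_0$-value, and prices are positive. So under $v_0$ the buyer takes at most two items, and under $v_T$ she takes either $T$ or at most two items. Under $v_T$, when shown exactly $T$, she buys all $m$ items: this gives utility $1+\delta-1/m>1$, while proper subsets are worth at most $1$. When shown a proper superset of $T$, she prefers a pair to $T$, since it is worth more and costs less. As $\alpha<m/2$, the only $\alpha$-approximate assortment for $v_T$ is $T$.

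\medskip\noindent\emph{Each query is one guess.}
Say that a value query at $S$ \emph{guesses} $S$, and that a demand query at $q$ \emph{guesses} $\{i:q_i<1/2\}$. We claim that a query that does not guess $T$ has the same answer under $v_T$ and $v_0$. This is clear for value queries. If $T$ maximizes $v_T(S)-q(S)$, then neither removing nor adding an item helps, so
\[
q_i\le\delta<\tfrac12\quad\text{for } i\in T,\qquad\qquad q_i\ge1-\delta>\tfrac12\quad\text{for } i\notin T,
\]
and the query guesses $T$. If $T$ is not a maximizer, lowering its value to $v_0(T)$ changes neither the maximizers nor their values. This proves the claim.

\medskip\noindent\emph{Counting guesses.}
Run the algorithm on $v_0$, and let $Q$ be its expected number of queries. If it outputs an assortment, count that as one more guess. By averaging, some transversal $T$ is guessed with probability at most $(Q+1)/2^m$. Now run the algorithm on $v_T$ with the same random bits. If the first run never guesses $T$, the two runs coincide, and their output cannot be correct for both valuations. An assortment other than $T$ is wrong for $v_T$, and a number would have to be at most $2/m^2$ for $v_0$ and larger than $2/m^2$ for $v_T$. But both runs are correct with probability at least $1/3$. Hence $(Q+1)/2^m\ge1/3$.
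\end{proof}

\section{Missing Proof for Well-Priced Items (Thm~\ref{thm:four})}\label{app:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $h(w)=w^2f(w)$ for $w>r$. We first show that
\begin{equation}\label{eq:h}
h(y)\le4h(x)\qquad\text{whenever } r<x\le y.
\end{equation}
For $y\le2x$ this follows from $f(y)\le f(x)$. For $y>2x$ we have
\[
h(y)\le4R(y/2)\le4R(x)\le4h(x).
\]
The first step uses $1-F(y/2)\ge(y/2)f(y)$, and the second is monotonicity of $R$. The third holds because the right derivative of $R$ at $x$ is at most $0$ and at least $1-F(x)-xf(x)$.

Let $\pi_A(w)$ be the payment of type $w$ when shown $A$, and let $\mu_A$ be the measure on $(r,\infty)$ with density $\pi_A(w)/w^2$. Types below $r$ pay nothing, so $\Rev(A)=\int h\,d\mu_A$. The continuous function
\[
U_A(w)=\max_{S\subseteq A}\bigl(v(S)-p(S)/w\bigr)
\]
vanishes at $r$, and has derivative $\pi_A(w)/w^2$ at all but finitely many points. Thus $\mu_A((r,y])=U_A(y)\le U_N(y)=\mu_N((r,y])$. It follows that $\mu_A(I)\le\mu_N(I)$ for every interval $I$ with left endpoint $r$.

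For $t>0$, let $I$ be the union of the intervals $(r,y]$ with $h(y)>t$. By~\eqref{eq:h} we have $\{h>t\}\subseteq I\subseteq\{4h>t\}$, so $\mu_A\{h>t\}\le\mu_N\{4h>t\}$. Integrating over $t$ gives $\Rev(A)\le4\,\Rev(N)$.
\end{proof}

\section{Missing Proofs for Additive $k$-Demand Buyers (Thm~\ref{thm:dp})}\label{app:dp}

\paragraph{Rankings.}
Add $2k-1$ dummy items of value and price $0$, and give them the smallest indices. Type $w$ ranks the items by $wv_i-p_i$, with ties going to the larger $v_i$ and then to the smaller index. When shown an assortment with at least $k$ dummies, she pays for its top $k$ items.

Start from the ranking for $w$ just below $0$, in which the dummies come first. Among adjacent items $i$ above $j$ with $v_j>v_i$, repeatedly swap a pair with the smallest crossing point $(p_j-p_i)/(v_j-v_i)$. \emph{Each pair swaps at most once}, so there are $L=O(n^2)$ swaps, and a priority queue finds them in time $O(n^2\log n)$. Call the ranking after $t$ swaps the ranking at \emph{time} $t$. If the crossing points are $w_1\le\dots\le w_L$, with $w_0=0$ and $w_{L+1}=\infty$, this is the ranking of all types in $[w_t,w_{t+1})$. Let $\lambda_t$ be the probability of this interval, which may be empty. Writing $\Top_t(A)$ for the top $k$ items of $A$ at time $t$, an assortment with at least $k$ dummies has
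\[
\Rev(A)=\sum_{t=0}^L\lambda_t\,p(\Top_t(A)).
\]

\begin{definition}
A \emph{track} is a sequence of sets $M_0,\dots,M_L$, where $M_0$ is the set of dummies, obeying the following rule. Suppose that $j$ overtakes $i$ in swap $t$. If $i$ is the lowest member of $M_{t-1}$ at time $t-1$, then $M_t$ may be obtained from $M_{t-1}$ by exchanging $i$ for $j$. If no such exchange is made, $M_t=M_{t-1}$. The \emph{weight} of the track is $\sum_t\lambda_t\,p(\Top_t(M_t))$.
\end{definition}

If $A$ contains all the dummies, its top $2k-1$ items at each time form a track of weight $\Rev(A)$. The next lemma gives the converse.

\begin{lemma}\label{lem:track}
Given a track, let $A=\bigcup_s\Top_s(M_s)$. Then $\Top_t(A)=\Top_t(M_t)$ for all $t$, and so the track has weight $\Rev(A)$.
\end{lemma}

\begin{proof}
Fix $a\in\Top_s(M_s)$ and a time $t$ with $a\notin M_t$. It suffices to show that at least $k$ members of $M_t$ are above $a$ at time $t$. Let $c(x,y)$ count the members of $M_x$ that are above $a$ at time $y$. Then
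\begin{equation}\label{eq:mono}
c(x,y)\le c(y,y).
\end{equation}
Indeed, as $x$ moves toward $y$ from either side, each change in $M_x$ replaces an item by one that ranks higher at time $y$, because the two swap only once.

Walk from $s$ to $t$, and let $x$ be the first time reached with $a\notin M_x$. In either direction of time, an item leaves only when it is the lowest member and its replacement passes it. So all $2k-1$ members of $M_x$ are above $a$ at time $x$. By~\eqref{eq:mono}, at most $c(s,s)\le k-1$ of them are above $a$ at time $s$. The others, at least $k$ in number, swap with $a$ between $s$ and $x$, and so are also above $a$ at time $t$. Applying~\eqref{eq:mono} again gives $c(t,t)\ge c(x,t)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
By Lemma~\ref{lem:track}, it suffices to find a heaviest track. For a set $M$ of size $2k-1$, let $G_t(M)=\sum_{s\ge t}\lambda_s\,p(\Top_s(M))$. The order within $M$ changes $O(1)$ times, so we can compute $G_t(M)$ in constant time from the swap times of its pairs and the prefix sums of $\lambda$. Since $G_0(M_0)=0$, the weight of a track telescopes to $\sum_{t\ge1}\bigl(G_t(M_t)-G_t(M_{t-1})\bigr)$.

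Keep a table $D$ indexed by sets of size $2k-1$, initially $0$ at $M_0$ and $-\infty$ elsewhere. Suppose that $j$ overtakes $i$ in swap $t$. For each $M$ whose lowest member at time $t-1$ is $i$, let $M'=(M\setminus\{i\})\cup\{j\}$ and set
\[
D[M']\leftarrow\max\bigl\{D[M'],\ D[M]+G_t(M')-G_t(M)\bigr\}.
\]
These updates do not interfere, since $i\in M$ and $i\notin M'$. By induction, after swap $t$ the entry $D[M]$ is the largest sum of the first $t$ terms over tracks with $M_t=M$. So the largest final entry is the maximum weight, and back pointers stored with the updates recover the track. Each of the $O(n^2)$ swaps causes $O(n^{2k-2})$ updates, which gives the stated running time.
\end{proof}

\section{Missing Proof for Communication (Thm~\ref{thm:cc})}\label{app:cc}

We use the disjointness lower bound~\cite{KS,Razborov}: if Alice and Bob each hold a subset of a $K$-element set, deciding with probability at least $2/3$ whether the subsets are disjoint takes $\Omega(K)$ bits. Complementing Bob's subset gives the same bound for deciding containment.

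\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Let $s=\lfloor n/4\rfloor$. Take $2s$ free items, and a set $Z$ of $z=n-2s\ge n/2$ items priced at $1/(2z)$. Alice and Bob hold families $\mathcal A$ and $\mathcal B$ of $s$-element sets of free items. Their clauses are
\[
\begin{array}{ll}
\text{Alice:}& s\,|S\cap X|+|S\cap Z|/z\quad\text{for } X\in\mathcal A;\\[2pt]
\text{Bob:}& (s+1)\,|S\cap X|\quad\text{for } X\in\mathcal B,\qquad\text{and}\qquad |S\cap\{i\}|\quad\text{for } i\in Z.
\end{array}
\]

If $\mathcal A\subseteq\mathcal B$, then Alice's clauses are redundant. When $S$ meets $X$, her clause for $X$ is at most Bob's clause for $X$, and otherwise it is at most one of his singleton clauses. Each of Bob's clauses values at most one item of $Z$, so $\OPT\le1/(2z)$.

If some $X$ lies in $\mathcal A\setminus\mathcal B$, display $X\cup Z$. Bob's clauses give value at most $\max\{s^2-1,1\}\le s^2$. Alice's give maximum utility $s^2+1/2$, attained only by taking all of $Z$. So $\OPT=1/2$.

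Since $\alpha<z$, an $\alpha$-approximate value decides whether $\mathcal A\subseteq\mathcal B$. So does an $\alpha$-approximate assortment: the players share it, and find its revenue by exchanging the lexicographically best (utility, payment) pair under their own clauses. This costs $O(n)$ more bits. The theorem follows with $K=\binom{2s}{s}=\Omega(2^{n/2}/\sqrt n)$.
\end{proof}

\end{document}
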